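\documentclass[10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ip}{\mathfrak I_p}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{\sffamily A SHORT PROOF OF RIGIDITY FOR\\
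SCHWARZENBERGER CO-HIGGS BUNDLES ON $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pushing a line bundle down from a smooth quadric to the projective plane
produces a Schwarzenberger bundle, together with Higgs fields valued in the
tangent bundle. Rayan proved that the resulting co-Higgs bundles with nonzero
Higgs field have $8$ moduli, and that their small deformations are of the same
kind. We give a short proof. The deformation complex has zeroth cohomology
sheaf $\CO(-1)$, and its first cohomology sheaf is an extension of $\Ip(1)$ by
$\CO(2)$, where $p$ is the zero of the Higgs field. The deformation space
therefore has dimension $6+2$, whichever bundle one starts from. We also
determine the integrable Higgs fields on the third Schwarzenberger bundle, the
case that Rayan left open.
\end{abstract}

\section{\sffamily INTRODUCTION}

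Our purpose is to simplify the proof of a theorem of Rayan \cite{R} about the
following objects.

\begin{definition}
A \emph{\textbf{co-Higgs bundle}} on a complex manifold $X$ is a pair
$(V,\Phi)$, where $V$ is a holomorphic vector bundle and the
\emph{Higgs field} $\Phi\colon V\to V\otimes T_X$ is holomorphic and
\emph{integrable}, meaning that $\Phi\wedge\Phi=0$.
\end{definition}

\noindent They arose in generalized complex geometry \cite{G,H11}. As in
\cite{R}, we take $X=\CP^2$, with tangent bundle $T$, and we always assume that
$V$ has rank $2$ and $\Phi$ has trace zero. First-order deformations of
$(V,\Phi)$ form the hypercohomology group $\HH^1_{(V,\Phi)}$ of the complex
\begin{equation}\label{complex}
\End_0V\xrightarrow{\ \wedge\Phi\ }\End_0V\otimes T
\xrightarrow{\ \wedge\Phi\ }\End_0V\otimes\wedge^2T,
\end{equation}
placed in degrees $0,1,2$. Here $\wedge\Phi$ combines the commutator of
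endomorphisms with the exterior product of vectors.

A nonsingular conic $\rho=0$ and an integer $k\ge0$ determine a Schwarzenberger
bundle $V^\rho_k$ \cite{Sch}. It carries a natural map
$\phi\colon V^\rho_k\to V^\rho_k(1)$, and hence a Higgs field $\phi\otimes C$
for each $C\in H^0(T(-1))$. These are the co-Higgs bundles studied in \cite{R}.
Their determinants have since been described by Banerjee \cite{B} for $k\ne3$,
and Cornea \cite{C} has adapted Rayan's cohomological method to Higgs fields
with values in $\CO(d)$.

\subsection{\sffamily Results}

The main theorem of \cite{R} says that $\dim\HH^1_{(V^\rho_k,\Phi)}=8$ for every
nonzero $\Phi$ if $k>3$, and for every nonzero $\Phi=\phi\otimes C$ if $k=3$
\cite[Thm.~7.1]{R}. The pairs in question form an $8$-dimensional space, fibred
over $\CP^2$ and over the space of nonsingular conics \cite[Thm.~6.11]{R}. They
are consequently rigid: nearby co-Higgs bundles come from the same construction
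\cite[Cor.~7.5]{R}.

We prove these three statements as Theorem~\ref{main}, Corollary~\ref{moduli}
and Corollary~\ref{rigid}, respectively. The proofs include $k=0,1,2$.
Proposition~\ref{fields} shows that the extra hypothesis at $k=3$ is automatic.
No result of \cite{R} is assumed.

The original proof begins with the cohomology of the individual terms of
\eqref{complex}. These groups grow quadratically with $k$. They are tabulated
by means of the double cover, Serre duality and Riemann--Roch, after which the
maps between them are analysed separately for $k=3$ and $k>3$. We begin instead
with the cohomology \emph{sheaves} of \eqref{complex}. Finding them is a local
problem about $2\times2$ matrices, in which $k$ does not appear. The tables and
the analysis of the maps are then unnecessary, as are the stability of
$V^\rho_k$ and the fact that it determines its conic.

On a curve, this way of computing the tangent space is used by Hitchin
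\cite[\S3]{H19}. The exact sequences \eqref{koszul}, \eqref{eval} and
\eqref{ad} below all occur in \cite{R}, and our description of the cocycles of
\eqref{complex} is a local version of an argument made there for global
sections when $k=3$. Lemma~\ref{factor} is the co-Higgs counterpart of a
factorization proved by He and Liu for rank-$2$ Higgs bundles
\cite[Thm.~1.4]{HL}.

\subsection{\sffamily Notation and elementary facts}

By GAGA we may work algebraically. Families are parametrized by schemes of
finite type over $\CC$, which need not be reduced. We write $\End_0$ for
trace-free endomorphisms, $\Ip$ for the ideal sheaf of a point $p$, and
$\Delta\subset\CP^5$ for the locus of singular conics. We put $W=H^0(T(-1))$ and
$W_0=W\setminus\{0\}$. Three elementary facts will be used.

\begin{itemize}
\item The centralizer in $\mathfrak{sl}_2(\CC)$ of a nonzero element $A$ is
$\CC A$. This includes nilpotent $A$.
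\item The restriction of $T$ to any line is $\CO(2)\oplus\CO(1)$.
\item By the Euler sequence, $H^0(T(-d))=0$ for $d\geq2$, and $W=\CC^3$. A
section $C\in W_0$ vanishes only at the point $p=[C]$, and it is a multiple of
$z_1\partial_1+z_2\partial_2$ in affine coordinates centred there. Its Koszul
sequence
\begin{equation}\label{koszul}
0\longrightarrow\CO(1)\xrightarrow{\ C\ }T
\xrightarrow{\ \wedge C\ }\Ip(2)\longrightarrow0
\end{equation}
is therefore exact.
\end{itemize}

\section{\sffamily THE MODULI SPACE AND ITS TANGENT SPACES}\label{simpson}

A co-Higgs bundle is \emph{stable} if every nonzero proper $\Phi$-invariant
subsheaf has smaller reduced Hilbert polynomial than $V$. The slope stability
used in \cite{R} implies this condition. The only endomorphisms of a stable
pair are the scalars.

Co-Higgs bundles are modules over $\mathrm{Sym}^\bullet T^\vee$, so Simpson's
construction \cite[\S3 and Thm.~4.7]{S} applies to them. We need the following
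from it. Stability is an open condition in families. For each Hilbert
polynomial, there is a quasi-projective coarse moduli scheme whose points are
the isomorphism classes of stable modules. \'Etale locally this scheme carries a
universal family, and every family of stable modules is, \'etale locally on its
base, the pullback of the universal one under its classifying morphism.

Let $\bM$ be the subscheme of the union of these moduli schemes on which the
sheaf is locally free of rank $2$ and the Higgs field has trace zero. Its Zariski
tangent spaces are
\begin{equation}\label{tangent}
T_{(V,\Phi)}\bM=\HH^1_{(V,\Phi)}.
\end{equation}
This is the usual \v Cech calculation, as in \cite{N,BR}. A tangent vector is a
deformation over $\CC[\varepsilon]/(\varepsilon^2)$. On an affine cover it is
given by gluing maps $1+\varepsilon\psi_{\alpha\beta}$ and Higgs fields
$\Phi+\varepsilon\Theta_\alpha$, where
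\[
\delta\psi=0,\qquad
\Theta_\alpha-\Theta_\beta=[\psi_{\alpha\beta},\Phi],\qquad
\Theta_\alpha\wedge\Phi=0.
\]
The scalar part of $\psi$ contributes nothing, since $H^1(\CO)=0$. What remains
is a $1$-cocycle for \eqref{complex}, and changes of trivialization alter it by
coboundaries.

\section{\sffamily SCHWARZENBERGER BUNDLES}

Let $\rho$ be a nondegenerate quadratic form in $x=(x_0,x_1,x_2)$. Let
$Q=Q_\rho\subset\CP^3$ be the smooth quadric $w^2=\rho(x)$, and let
$f\colon Q\to\CP^2$ be the double cover $[x:w]\mapsto[x]$. Then
$f_*\CO_Q=\CO\oplus w\,\CO(-1)$, and $f$ maps each line in $Q$ isomorphically
onto a line in $\CP^2$. The covering involution exchanges the two rulings.

Choose a ruling, and write $\CO(0,1)$ for the class of its lines. For $k\ge0$,
put
\[
L=\CO(0,k),\qquad V=V^\rho_k=f_*L.
\]
Multiplication by $w$ defines $\phi\colon V\to V(1)$. Over a small open set of
the plane, trivialize $\CO(1)$ and choose a generator $e$ of $L$ on the
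preimage. Then $(e,we)$ is a frame of $V$, in which
\begin{equation}\label{companion}
\phi=\begin{pmatrix}0&\rho\\1&0\end{pmatrix}.
\end{equation}
So $\phi$ is trace-free, $\phi^2=\rho$, and \emph{$\phi$ vanishes nowhere}.

For $C\in W_0$, the field $\phi\otimes C$ is integrable because $C\wedge C=0$.
It preserves no subsheaf of rank $1$: as $\rho$ is not a square, $\phi$ has no
eigenvector over the function field. Hence $(V,\phi\otimes C)$ is stable, and
even slope stable.

A union of $k$ distinct lines $\ell_i$ of the ruling gives an exact sequence
$0\to\CO_Q\to L\to\bigoplus\CO_{\ell_i}\to0$. Pushing it down shows that
$\det V=\CO(k-1)$. The evaluation map $f^*V\to L$ is onto, and taking
determinants identifies its kernel:
\begin{equation}\label{eval}
0\longrightarrow\CO(k-1,-1)\longrightarrow f^*V\longrightarrow L
\longrightarrow0.
\end{equation}

\subsection{\sffamily The Higgs fields}

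\begin{lemma}\label{ruling}
Let $V=V^\rho_k$, and let $E$ be a vector bundle on $\CP^2$ whose restriction
to each line is a sum of line bundles of degree less than $k-1$. Then every
section of $\End_0V\otimes E$ has the form $\phi\otimes C$ with
$C\in H^0(E(-1))$.
\end{lemma}

\begin{proof}
On a line $\ell$ of the chosen ruling, $\CO(k-1,-1)$ has degree $k-1$, while
$L\otimes f^*E$ restricts to $E|_{f(\ell)}$. These lines cover $Q$, so every map
$\CO(k-1,-1)\to L\otimes f^*E$ is zero. By adjunction and \eqref{eval},
\[
\Hom(V,V\otimes E)=\Hom(f^*V,L\otimes f^*E)=H^0(f^*E)
=H^0(E)\oplus w\,H^0(E(-1)).
\]
The element $\xi+wC$ acts on $V$ as $1\otimes\xi+\phi\otimes C$, whose trace is
$2\xi$.
\end{proof}

Taking $E=T$ settles the range $k>3$. The next lemma is needed only for
$k\le3$.

\begin{lemma}\label{factor}
Let $(V,\Phi)$ be any co-Higgs bundle on $\CP^2$ of rank $2$, with $\Phi$
trace-free and nonzero. Then $\Phi=\psi\otimes C$ for some $d\le1$,
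$\psi\in H^0(\End_0V(d))$ and $C\in H^0(T(-d))$. If $(V,\Phi)$ is stable, then
$d=1$.
\end{lemma}

\begin{proof}
Locally $\Phi=A_1\otimes\partial_1+A_2\otimes\partial_2$ with $[A_1,A_2]=0$, so
$A_1$ and $A_2$ are linearly dependent at each point. The image of
$\Phi\colon(\End_0V)^\vee\to T$ thus has rank $1$. Its double dual is a line
bundle $\CO(d)$ through which $\Phi$ factors, and this gives $\psi$ and $C$.
Since $C\neq0$, we have $d\le1$. If $d\le0$, then multiplying $\psi$ by a nonzero
form of degree $-d$ gives a nonscalar endomorphism of $(V,\Phi)$, so the pair is
not stable.
\end{proof}

\begin{proposition}\label{fields}
If $k>3$, every section of $\End_0V^\rho_k\otimes T$ is $\phi\otimes C$ for some
$C\in W$. If $k=3$, the same holds for every integrable section.
\end{proposition}

\begin{proof}
For $k>3$, apply Lemma~\ref{ruling} with $E=T$. For $k=3$, apply it with
$E=\CO(d)$ to the factor $\psi$ supplied by Lemma~\ref{factor}.
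\end{proof}

\begin{remark}
The case $k=3$ is left undecided at the end of \cite[\S6.2]{R}. The
introduction of \cite{B} states that $V^\rho_3$ has Higgs fields of other types.
The proposition shows that no such trace-free field is integrable.
\end{remark}

\subsection{\sffamily Varying the conic}\label{vary}

Fix $k\geq0$. Let $R$ be the set of pairs $r=(\rho,L)$, where $\rho$ is a
nondegenerate quadratic form and $L\in\operatorname{Pic}Q_\rho$ is $k$ times the
class of a line. Each $r$ gives a pair $(V_r,\phi_r)$ as above. The group
$\GL_3$ acts on the coordinates $x$, fixing $w$, and so acts on $R$ by pullback.
For $g\in\GL_3$ and for a scalar $t\in\CC^*$, we have
\[
(V_{g^*r},\phi_{g^*r})\cong(g^*V_r,g^*\phi_r),\qquad
(V_{t^*r},\phi_{t^*r})\cong(V_r,t\phi_r).
\]
The action is transitive, because all nondegenerate forms are equivalent and
$-1$ acts as the covering involution. The stabilizer is $\mathrm{SO}_3$ if
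$k\ge1$ and $\mathrm O_3$ if $k=0$. Thus $R$ is a smooth irreducible variety of
dimension $6$. For $k\ge1$, it is an unbranched double cover of the space of
nondegenerate forms, and a principal $\CC^*$-bundle over
$\CP^5\setminus\Delta$.

Now set
\[
\bB_k=(R\times W_0)/\CC^*,\qquad t\cdot(r,C)=(t^*r,\,t^{-1}C).
\]
This is a bundle over $\CP^2=W_0/\CC^*$ with fibre $R$, so it is smooth and
irreducible of dimension $8$. For $k\ge1$ it is also a bundle over
$\CP^5\setminus\Delta=R/\CC^*$ with fibre $W_0$.

\begin{lemma}\label{inj}
The assignment $(r,C)\mapsto(V_r,\phi_r\otimes C)$ defines an injective morphism
$j\colon\bB_k\to\bM$.
\end{lemma}

\begin{proof}
Fix $r_0\in R$. The pairs
\begin{equation}\label{family}
(g^*V_{r_0},\ g^*\phi_{r_0}\otimes C),\qquad(g,C)\in\GL_3\times W_0,
\end{equation}
form an algebraic family. Its classifying morphism is constant on the fibres of
the smooth surjection $\GL_3\times W_0\to\bB_k$, and descends to $j$.

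Suppose that $(V_r,\phi_r\otimes C)\cong(V_{r'},\phi_{r'}\otimes C')$. The two
Higgs fields vanish exactly at $[C]$ and $[C']$, so $[C]=[C']$. After acting by
$\CC^*$ we may assume that $C=C'$. The isomorphism then intertwines $\phi_r$ and
$\phi_{r'}$, and squaring gives $\rho=\rho'$. Since it commutes with
multiplication by $w$, it is an isomorphism of $f_*\CO_Q$-modules. Hence
$L\cong L'$ and $r=r'$.
\end{proof}

\section{\sffamily DEFORMATIONS}

The only property of Schwarzenberger bundles that enters the dimension count is
that $\phi$ has no zeros.

\begin{theorem}\label{main}
Let $V$ be a rank-$2$ bundle on $\CP^2$, let $\phi\in H^0(\End_0V(1))$ vanish
nowhere, and let $C\in W_0$. Then $\dim\HH^1_{(V,\phi\otimes C)}=8$. In
particular, $\dim\HH^1_{(V^\rho_k,\Phi)}=8$ for every nonsingular conic, every
$k\geq3$ and every nonzero Higgs field $\Phi$.
\end{theorem}

\begin{proof}
For a nonzero $A\in\mathfrak{sl}_2(\CC)$, the map $[-,A]$ has kernel $\CC A$.
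Its image is $2$-dimensional and is killed by $\tr(A\,-)$, so it equals the
kernel of that functional. Applying this in every fibre, we obtain an exact
sequence of bundles
\begin{equation}\label{ad}
0\longrightarrow\CO(-1)\xrightarrow{\ \phi\ }\End_0V
\xrightarrow{\ [-,\phi]\ }\End_0V(1)
\xrightarrow{\ \tr(\phi\,-)\ }\CO(2)\longrightarrow0.
\end{equation}

The differentials of \eqref{complex} are $\psi\mapsto[\psi,\phi]\otimes C$ and
$\Theta\mapsto[\Theta\wedge C,\phi]$. Let $\CH^i$ be its cohomology sheaves. By
\eqref{ad}, $\CH^0=\CO(-1)$, which has no cohomology. The standard exact sequence
\[
0\longrightarrow H^1(\CH^0)\longrightarrow\HH^1\longrightarrow H^0(\CH^1)
\longrightarrow H^2(\CH^0)
\]
therefore gives $\HH^1=H^0(\CH^1)$.

Let $\mathcal Z\subset\End_0V\otimes T$ be the kernel of the second
differential, and let $p$ be the zero of $C$. By \eqref{ad}, a local section
$\Theta$ lies in $\mathcal Z$ exactly when $\Theta\wedge C=s\phi$ for a unique
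local section $s$ of $\CO(1)$. By \eqref{koszul}, the map
$\Theta\mapsto\Theta\wedge C$ has kernel $\End_0V(1)\otimes C$ and image
$\End_0V\otimes\Ip(2)$. Since $\phi(p)\ne0$, the section $s\phi$ lies in this
image exactly when $s$ lies in $\Ip(1)$. So we have an exact sequence
\[
0\longrightarrow\End_0V(1)\xrightarrow{\ \otimes C\ }\mathcal Z
\xrightarrow{\ \Theta\mapsto s\ }\Ip(1)\longrightarrow0.
\]
The image of the first differential is the subsheaf $[\End_0V,\phi]$ of the
left-hand term. Dividing by it and using \eqref{ad} once more, we get
\begin{equation}\label{H1}
0\longrightarrow\CO(2)\longrightarrow\CH^1\longrightarrow\Ip(1)
\longrightarrow0.
\end{equation}
As $H^1(\CO(2))=0$, it follows that
\[
\dim\HH^1=h^0(\CO(2))+h^0(\Ip(1))=6+2=8.
\]
The last assertion follows from \eqref{companion} and
Proposition~\ref{fields}.
\end{proof}

Let $\bS_k^*\subset\bM$ be the locus of pairs $(V,\Phi)$ with $\Phi\neq0$ and
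$V\cong V^\rho_k$ for some nonsingular conic.

\begin{corollary}\label{moduli}
For every $k\ge0$, the morphism $j\colon\bB_k\to\bM$ is an open immersion, and
$\bS^*_k$ is irreducible of dimension $8$. More precisely:
\begin{itemize}
\item[\textbf{(i)}] If $k\geq3$, then $\bS^*_k=j(\bB_k)$. It is fibred over
$\CP^2$, with fibre an unbranched double cover of the complement of the zero
section in $\CO_{\CP^5\setminus\Delta}(-1)$. It is also fibred over
$\CP^5\setminus\Delta$, with fibre the complement of the zero section in
$\CO_{\CP^2}(-1)$.
\item[\textbf{(ii)}] If $k\le2$, then $j(\bB_k)$ is dense in $\bS^*_k$.
\end{itemize}
\end{corollary}

\begin{proof}
At each point of $j(\bB_k)$, the scheme $\bM$ has dimension at least $8$ by
Lemma~\ref{inj}. Its tangent space there has dimension $8$ by \eqref{tangent}
and Theorem~\ref{main}. So $j$ maps $\bB_k$ into an $8$-dimensional component of
the smooth locus of $\bM$. An injective morphism between smooth irreducible
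complex varieties of equal dimension is birational, and hence is an open
immersion by Zariski's Main Theorem.

Part (i) follows from Proposition~\ref{fields} and the two fibrations in
\S\ref{vary}. Indeed, the two complements of zero sections are the space of
nondegenerate forms and $W_0$.

For $k=0,1,2$, the bundle $V=V^\rho_k$ is $\CO\oplus\CO(-1)$, $\CO\oplus\CO$ or
$T(-1)$, respectively, whatever the conic \cite{Sch}. By Lemma~\ref{factor},
$\bS^*_k$ is the image of an open subset of the vector space
$H^0(\End_0V(1))\times W$. It is therefore irreducible, and its nonempty open
subset $j(\bB_k)$ is dense.
\end{proof}

\begin{corollary}\label{rigid}
Consider a family of co-Higgs bundles over a scheme $S$, whose fibre at a closed
point $s$ is $(V^\rho_k,\Phi)$.
\begin{itemize}
\item[\textbf{(i)}] Suppose that $\Phi=\phi\otimes C$ with $C\ne0$, as holds for
every nonzero $\Phi$ when $k\ge3$. Then, on an \'etale neighbourhood of $s$, the
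family is a pullback of \eqref{family}. In particular, all nearby fibres have
the form $(V^{\rho'}_k,\phi'\otimes C')$ with $\rho'$ nondegenerate and
$C'\neq0$, and every first-order deformation comes from varying $\rho$ and $C$.
\item[\textbf{(ii)}] If $k\le2$, then for any $\Phi$ the underlying bundle of
every nearby fibre is isomorphic to $V^\rho_k$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Near $s$ the family is stable, and by Corollary~\ref{moduli} its classifying
morphism factors through $\bB_k$. It lifts \'etale locally along the smooth
surjection $\GL_3\times W_0\to\bB_k$. The given family and the resulting
pullback of \eqref{family} have the same classifying morphism, so they are
\'etale locally isomorphic by \S\ref{simpson}.

(ii) By \eqref{eval}, the group $H^1(\End V)=\Ext^1(f^*V,L)$ lies in an exact
sequence between $H^1(\CO_Q)$ and $H^1(\CO(1-k,k+1))$. Both vanish for
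$0\le k\le2$, so the bundle itself is rigid.
\end{proof}

In \cite[Cor.~7.5]{R} the conic may be singular when $k\le2$. The symbol
$V^\rho_k$ then denotes the same three bundles, so part (ii) covers that case
as well.

\section{\sffamily REMARKS}

\subsection{\sffamily The meaning of $6+2$}

The sequence \eqref{H1} reflects the fibration of $\bB_k$ over $\CP^2$. If $C$
is fixed and $(V,\phi)$ varies, then locally $\Theta=\dot\phi\otimes C$. Its
class is $\tr(\phi\dot\phi)=\dot\rho\in H^0(\CO(2))$, because
$\tr\phi^2=2\rho$. If only $C$ varies, then $\Theta=\phi\otimes\dot C$, which
maps to $\dot C\wedge C\in H^0(\Ip(1))$. Thus six parameters change the
quadratic form, and two move the zero of the Higgs field.

\subsection{\sffamily The obstruction space}

The same calculation determines $\HH^2$. By \eqref{ad}, the commutators
$[\End_0V(2),\phi]$ form a rank-$2$ subbundle $F\subset\End_0V(3)$ with quotient
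$\CO(4)$. The image of the second differential is $\Ip F$, so $\CH^2$ is an
extension of $\CO(4)$ by a sheaf of length $2$. By \eqref{H1}, the sheaf $\CH^1$
has no higher cohomology. Hence
\[
\dim\HH^2=h^0(\CH^2)=15+2=17.
\]
Contrary to \cite[Rmk.~7.4]{R}, this does not depend on $k$. It does agree with
the tables in \cite[\S6.1]{R}, which give the three terms of \eqref{complex}
Euler characteristics $4-k^2$, $26-2k^2$ and $31-k^2$. Their alternating sum is
$9=0-8+17$.

\end{document}
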